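\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\I}{\infty}
\newcommand{\nb}{\nabla}
\newcommand{\td}{\tilde}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\SVERAK}{\v Sver\'ak}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:}

\begin{document}
\title{Optimal energy bounds and separation rates for Navier-Stokes flows with supercritical data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a weak solution of the 3D Navier-Stokes equations with data in $L^{p,\I}$, $2<p<3$, can depart from the heat flow of its data. The energy of the difference is $O(t^{(p-2)/2})$. This improves the exponent $\frac{p-2}{2(4-p)}$ of Bradshaw and Hudson, and we construct data for which every solution attains the new rate. We also find the exact range of Besov spaces in which such a bound holds. By gluing many copies of the unstable self-similar solution of Hou, Wang and Yang, we show that the same exponent is optimal for the separation of non-unique solutions. Two applications follow: a local short-time expansion with optimal remainder $O(t^{p/2})$, and improved time regularity away from a singularity under fewer hypotheses.
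\end{abstract}

\section{Introduction}

We consider the Cauchy problem on $\R^3$ for the Navier-Stokes equations
\begin{equation}\label{ns}\tag{NS}
\partial_tu-\Delta u+u\cdot\nb u+\nb\pi=0,\qquad \nb\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Leray \cite{Le} showed that finite energy data generate global weak solutions. These need not be unique. Following the program of Jia and \SVERAK~\cite{JS2}, Hou, Wang and Yang \cite{HWY} gave a computer-assisted construction of distinct suitable Leray-Hopf solutions with the same data, and an analytic construction has since appeared in \cite{HQSZ}. It is therefore natural to ask how accurately the data determine the solution for short times.

The equations are invariant under $u\mapsto u^\ell(x,t)=\ell u(\ell x,\ell^2t)$. The data in \cite{HWY,HQSZ} lie in the critical space $L^{3,\I}$, where scaling dictates the form of the answer. In the supercritical spaces $L^{p,\I}$, $2<p<3$, it does not, and finding the correct rate there is the purpose of this paper.

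Throughout, $V=e^{t\Delta}u_0$, $\td u=u-V$, $\|\cdot\|_r$ is the norm of $L^r(\R^3)$, and
\[
\|w\|_{E_t}^2=\sup_{0<s\le t}\|w(s)\|_2^2+\int_0^t\|\nb w\|_2^2\,ds,\qquad
\|f\|_{p,\I}^p=\sup_{\lambda>0}\lambda^p|\{|f|>\lambda\}| .
\]
With $\PP$ the Leray projection, we put
\[
\T F(t)=-\int_0^te^{(t-s)\Delta}\PP\nb\cdot F(s)\,ds,
\]
and call $u$ \emph{mild} if $\td u=\T(u\otimes u)$. We index Besov spaces by
\[
\cB_{p,q}=\dot B^{p/q-1}_{q,\I},\qquad \|f\|_{\cB_{p,q}}=\sup_{t>0}t^{\frac12(1-\frac pq)}\|e^{t\Delta}f\|_q,\qquad 0<p<q<\I .
\]
The reason is that $\|u_0\|^p_{p,\I}$ and $\|u_0\|^q_{\cB_{p,q}}$ are both multiplied by $\ell^{p-3}$ under the scaling.

\subsection{Review of $L^{p,\I}$-weak solutions}

\begin{definition}[Weak solutions]\label{def.weak}
Let $u_0$ be divergence free. We call $u$ a weak solution on $[0,T]$ with data $u_0$ if
\begin{enumerate}
\item for some $\pi\in L^{3/2}_{\rm loc}$, the pair $(u,\pi)$ solves \eqref{ns} in distributions and satisfies the local energy inequality of \cite{CKN} in $\R^3\times(0,T)$;
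\item $\|\td u\|_{E_T}<\I$, $\td u$ is weakly continuous from $[0,T]$ into $L^2$, and $\|\td u(t)\|_2\to0$ as $t\to0^+$.
\end{enumerate}
\end{definition}

For $u_0\in L^{p,\I}$ these are, up to shortening $T$, the $L^{p,\I}$-weak solutions of Bradshaw and Hudson \cite{BH}. They extend the class of Barker, Seregin and \SVERAK~\cite{BSS}, who proved existence and the bound $\|\td u\|_{E_t}^2\lesssim t^{1/2}$ for $p=3$ using a splitting idea of Calder\'on \cite{Ca}. For $2<p<3$, existence is proved in \cite{BH}, together with the estimate
\begin{equation}\label{old}
\|\td u\|_{E_t}^2\le C_p\Big(\|u_0\|_{p,\I}^{\frac{2p}{4-p}}\,t^{\sigma(p)}+t^{1/2}\Big),\qquad \sigma(p)=\frac{p-2}{2(4-p)} .
\end{equation}
That paper asks whether $\sigma(p)$ is sharp, and conjectures that a similar estimate holds in some range of supercritical Besov spaces.

Global solutions with data in $\cB_{p,q}$, $2<p<\min\{3,q\}$, were constructed by Popkin \cite[Theorem A]{Po}. They are \emph{Calder\'on solutions} in the following sense: Definition \ref{def.weak} holds with $V$ replaced by $m+e^{t\Delta}(u_0-m_0)$, where $u_0-m_0\in L^2$ and $m$ is a mild solution with data $m_0$ such that $\|m(t)\|_\I\le Ct^{\e-1/2}$ on $(0,T]$ for some $\e>0$.

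\subsection{The optimal decay rate}

We answer both questions of \cite{BH}. The upper bounds are as follows.

\begin{theorem}[\textit{A priori} bound]\label{thm.main}
There is an absolute constant $C$ such that every weak solution on $[0,T]$ with data $u_0\in L^2+L^4$ satisfies
\begin{equation}\label{orlicz}
\|\td u\|_{E_t}^2\le C\int_{\R^3}\min\{|u_0|^2,\,t|u_0|^4\}\,dx,\qquad 0<t\le T.
\end{equation}
In particular, if $2<p<4$ and $u_0\in L^{p,\I}$, then
\begin{equation}\label{new}
\|\td u\|_{E_t}^2\le C_p\|u_0\|_{p,\I}^p\,t^{\frac{p-2}2}.
\end{equation}
\end{theorem}

\begin{theorem}[Besov data]\label{thm.besov}
Let $2<p<q<\I$, let $u_0\in\cB_{p,q}$ be divergence free, and let $0<t\le T$.
\begin{enumerate}
\item[(i)] If $q\le4$, then every Calder\'on solution on $[0,T]$ is a weak solution, and every weak solution satisfies $\|\td u\|_{E_t}^2\le C_{p,q}\|u_0\|_{\cB_{p,q}}^q\,t^{\frac{p-2}2}$.
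\item[(ii)] For every $q$, any two Calder\'on solutions satisfy $\|u_1-u_2\|_{E_t}^2\le C_{p,q}\|u_0\|_{\cB_{p,q}}^q\,t^{\frac{p-2}2}$.
\end{enumerate}
\end{theorem}

Neither the exponent nor the range can be improved.

\begin{theorem}[Optimality]\label{thm.lower}
\begin{enumerate}
\item[(i)] Let $2\le p\le3$. There is a compactly supported, divergence free $u_0\in L^{p,\I}$, smooth away from the origin and belonging to $\cB_{p',q}$ whenever $0<p'\le p<q$, with the following property. For some $c,t_0>0$, every mild solution with $\td u\in L^\I(0,T;L^2)$, and in particular every weak solution on $[0,T]$, satisfies
\[
\sup_{0<s\le t}\|\td u(s)\|_2^2\ge c\,t^{\frac{p-2}2},\qquad 0<t\le\min\{T,t_0\}.
\]
\item[(ii)] There is a smooth divergence free $u_0\in L^{4,\I}\cap L^\I$, belonging to $\cB_{p,q}$ whenever $q>4$ and $0<p<q$, for which no mild solution has $\td u\in L^\I(0,T;L^2)$, whatever $T>0$.
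\end{enumerate}
\end{theorem}

By the triangle inequality, \eqref{new} also limits the distance between two solutions with the same data. Theorem \ref{thm.lower} says nothing about the sharpness of this consequence, since the solution could be unique. The next theorem settles that point. It is the only result here which relies on the computer-assisted theorem of \cite{HWY}.

\begin{theorem}[Non-unique solutions attain the rate]\label{thm.sep}
Let $2<p\le3$ and $p<q<\I$. There are $c,C>0$ such that, for every $t\in(0,1]$, there exist a compactly supported, divergence free $u_0\in L^2$ with $\|u_0\|_{p,\I}+\|u_0\|_{\cB_{p,q}}\le C$ and two weak solutions $u_1,u_2$ on $[0,t]$ with data $u_0$, smooth at positive times, for which
\[
\|u_1(t)-u_2(t)\|_2^2\ge c\,t^{\frac{p-2}2}.
\]
\end{theorem}

\medskip\noindent\textbf{Discussion of Theorems \ref{thm.main}--\ref{thm.sep}:}
\begin{enumerate}
\item Since $\frac{p-2}2=(4-p)\sigma(p)$, the exponent in \eqref{old} is not sharp for any $p\in(2,3)$. The right-hand side of \eqref{new} appears in \cite[Remark 2.5]{BH} as a bound for large times. To reach it for small times we split the data at height $t^{-1/2}$, as in \cite{Ca,BSS,BH}, but control the growth of the energy by the Lipschitz norm of the heat flow of the bounded piece. This norm is unaffected by the unboundedness of $\PP$ on $L^\I$.

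\item The extremal data are not homogeneous. At each scale $r$ they contain $r^{p-3}$ separated bumps of critical amplitude $1/r$, each carrying energy of order $r$. Taking $p=2$ in Theorem \ref{thm.lower}(i) and using (ii), we see that $\|\td u\|_{E_t}$ decays for all data in $L^{p,\I}$, $p\ge2$, exactly when $2<p<4$. It decays for all data in $\cB_{p,q}$, $q>2$, exactly when $2<p<q\le4$.

\item The critical case $p=3$ of Theorem \ref{thm.besov} is covered by \cite{Ba2,AB}, whose splitting of Besov data we adapt. For finite energy data in these spaces, bounds by a positive power of $t$ were obtained by Barker \cite{Ba1} and Lemari\'e-Rieusset \cite{LR2,LR3}. Part (ii) follows their method of comparison with a subcritical mild solution, and we claim no novelty for it when $u_0\in L^2$. Its sharpness is given by Theorem \ref{thm.sep}, because a weak solution with data in $L^2$ is a Calder\'on solution with $m=0$.

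\item For $p=3$, Theorem \ref{thm.sep} is essentially a rescaling of \cite{HWY}. For $p<3$ it requires about $t^{(p-3)/2}$ singular points, all branching at once, with estimates independent of their number. A single singular point was localized in \cite{JS2,HWY}, and glued into domains in the forced case in \cite{ABC}. Note that the data in Theorem \ref{thm.sep} depend on $t$. We have not constructed one datum which works for all $t$, as we do in Theorem \ref{thm.lower}.
\end{enumerate}

\subsection{Application 1: Time asymptotics and local separation rates}

Fix balls $B'\Subset B''\Subset B$ and set
\begin{equation}\label{POmega}
Y=\T(V\otimes V),\qquad P_\Omega=V+Y+\T\big(\one_{B''}(V\otimes Y+Y\otimes V)\big).
\end{equation}
If $2<p<3$ and $u_0\in L^{p,\I}$ is bounded on $B$, then $u-P_\Omega=O(t^{1+\sigma(p)-\delta})$ on $B'$ for every $\delta>0$ by \cite[Theorem 1.8]{BH}. For $p=3$ and $u_0|_B\in L^q(B)$, $q>3$, Bradshaw and Phelps \cite{BP} showed that two solutions differ locally by $O(t^{3/2-\delta})$. We improve both statements.

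\begin{theorem}[Local separation and expansion]\label{thm.local}
Let $2<p\le3$ and $3<q\le\I$, and let $u_0\in L^{p,\I}$ be divergence free with $u_0|_B\in L^q(B)$. There are $C,T_*>0$, depending only on $p$, $q$, the balls, and bounds for these two norms, such that the following hold for weak solutions on $[0,T]$ and $0<t\le\min\{T,T_*\}$.
\begin{enumerate}
\item[(i)] Any two solutions with data $u_0$ satisfy $\|u_1(t)-u_2(t)\|_{L^\I(B')}\le Ct^{p/2}$.
\item[(ii)] If $p<3$ and $q=\I$, then $\|u(t)-P_\Omega(t)\|_{L^\I(B')}\le Ct^{p/2}$.
\end{enumerate}
The exponent in (ii) cannot be increased, even for smooth data which vanish on $B$.
\end{theorem}

We do not know whether non-unique solutions attain the pointwise rate in (i).

\subsection{Application 2: Time regularity at a singular time}

Following \cite{BH}, we say that $u$ is an $L^{p,\I}$-weak solution on $(-\delta,\delta)$ if $\|u(t)\|_{p,\I}$ is bounded there and, for almost every $s$, $u(s+\cdot)$ is a weak solution with data $u(s)$ on every interval $[0,T]$ with $s+T<\delta$. Theorem 1.10 of \cite{BH} assumes that $|u|\le M(|x|+\sqrt{|t|})^{-3/p}$ and that a fractional derivative of $u$ is bounded in $L^2$ or $L^{2,\I}$. It concludes that $\partial_tu(x,\cdot)$, $x\ne0$, is H\"older continuous with exponent $\sigma(p)/2$, with an arbitrarily small loss when $p=3$. We more than double the exponent, drop the second assumption, and replace the first by local boundedness.

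\begin{theorem}[Time regularity]\label{thm.time}
Let $2<p\le3$ and let $u$ be an $L^{p,\I}$-weak solution on $(-\delta,\delta)$ with $\|u(t)\|_{p,\I}+\|u(t)\|_{L^\I(B)}\le M$ for all $t$. Then, for $x\in B'\Subset B$ and $-\delta/4<t<t+h<\delta/4$,
\[
|\partial_tu(x,t+h)-\partial_tu(x,t)|\le C(p,M,\delta,B,B')\begin{cases}h^{\frac{p-2}2},&p<3,\\ h^{1/2}\log(2+1/h),&p=3.\end{cases}
\]
\end{theorem}

We make no claim that this modulus of continuity is optimal.

\subsection*{Organization}
Theorems \ref{thm.main}--\ref{thm.lower} are proved in Section \ref{sec.weak}. Sections \ref{sec.sep}, \ref{sec.asy} and \ref{sec.reg} contain the proofs of Theorems \ref{thm.sep}, \ref{thm.local} and \ref{thm.time}, respectively.

\section{Weak solutions}\label{sec.weak}

Write $\T F(t)=\int_0^tK(t-s)*F(s)\,ds$. The kernel $K$, and likewise the kernel of $\nb e^{t\Delta}\PP$, satisfies Oseen's bounds (see \cite{LR})
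\begin{equation}\label{oseen}
|\partial_t^j\nb^kK(x,t)|\le C_{j,k}(|x|+\sqrt t)^{-4-k-2j},\qquad \|K(t)\|_1\le Ct^{-1/2}.
\end{equation}
We use three other standard facts.
\begin{itemize}
\item[(F1)] If $F\in L^2(\R^3\times(0,T))$, then $\T F\in C([0,T];L^2)$, $\T F(0)=0$ and $\|\T F\|_{E_T}<\I$.
\item[(F2)] A bounded mild solution is smooth, with bounded derivatives, away from the initial time \cite{KNSS}.
\item[(F3)] If $F\in L^1(0,T;L^1+L^{5/2})$ and $z$ is a divergence free, $L^2$-weakly continuous solution of $\partial_tz-\Delta z+\nb\pi=-\nb\cdot F$ with $z(0)=0$, then $z=\T F$. This is seen by testing against backward heat flows. In particular, weak solutions are mild whenever $V\in L^2(0,T;L^2+L^5)$.
\end{itemize}
The following lemma transfers bounds from one Lebesgue space to another.

\begin{lemma}\label{lem.volterra}
Let $\e>0$ and $r,\rho\in[1,\I]$. Suppose that $z,f\ge0$ on $\R^3\times(0,1]$, that $\sup_tt^{1/2}\|z(t)\|_\rho<\I$, and that
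\[
z\le f+Lz,\qquad Lz(t):=C_0\int_0^t|K(t-s)|*z(s)\,s^{\e-1/2}\,ds .
\]
Then $\sup_t\|z(t)\|_r\le C(C_0,\e)\sup_t\|f(t)\|_r$.
\end{lemma}

\begin{proof}
If $\|g(s)\|\le s^\alpha$ in some Lebesgue norm and $\alpha\ge-1/2$, then $\|Lg(t)\|\le c_\alpha t^{\alpha+\e}$, where
\[
c_\alpha=CC_0\int_0^1(1-s)^{-1/2}s^{\alpha+\e-1/2}\,ds\to0\quad\text{as }\alpha\to\I .
\]
Hence $\sum_kL^kf$ converges in $L^\I_tL^r_x$, and $L^kz(t)\to0$ in $L^\rho$. Now let $n\to\I$ in $z\le\sum_{k<n}L^kf+L^nz$.
\end{proof}

\subsection{\textit{A priori} bounds}

\begin{lemma}[Relative energy estimate]\label{lem.energy}
Let $W$ be a smooth divergence free solution of
\[
\partial_tW-\Delta W+W\cdot\nb W+\nb P=\nb\cdot F,\qquad F\in L^2(\R^3\times(0,T)),
\]
with $W$ and $\nb W$ bounded on $\R^3\times(s,T)$ for each $s>0$. Let $u$ satisfy condition 1 of Definition \ref{def.weak}. Assume that $w=u-W$ is weakly continuous in $L^2$, that $\|w\|_{E_T}<\I$, and that $w(t)\to w_0$ in $L^2$ as $t\to0^+$. Then
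\[
\|w\|_{E_T}^2\le4e^{2\Lambda}\big(\|w_0\|_2^2+\|F\|_{L^2_{t,x}}^2\big),\qquad \Lambda=\int_0^T\min\{\|\nb W\|_\I,\|W\|_\I^2\}\,dt .
\]
\end{lemma}

\begin{proof}
Put $G=w\otimes w+w\otimes W+W\otimes w+F$ and $\varpi=\pi-P$, so that $\partial_tw-\Delta w+\nb\cdot G+\nb\varpi=0$. On $\R^3\times(s,T)$ we have $w\in L^2\cap L^3$ and $G\in L^{3/2}+L^2$. The gradient of $\varpi-(-\Delta)^{-1}\partial_i\partial_jG_{ij}$ is harmonic in $x$. After mollification in time it lies in a space $H^{-k}$, so it vanishes. Up to a function of time, then, $\varpi\in L^{3/2}+L^2$.

Since $W$ is smooth, the local energy inequality for $u$ is equivalent to
\[
(\partial_t-\Delta)|w|^2+2|\nb w|^2+\nb\cdot\big(|w|^2u+2\varpi w\big)\le-2(w\cdot\nb W)\cdot w-2(\nb\cdot F)\cdot w .
\]
The quantities $|w|^2|u|$, $|\varpi||w|$ and $|F||w|$ are integrable on $\R^3\times(s,T)$, so spatial cut-offs can be removed. For almost every $s$ and all $t>s$ we obtain
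\[
\|w(t)\|_2^2+2\int_s^t\|\nb w\|_2^2\le\|w(s)\|_2^2+2\int_s^t\!\!\int\big(F:\nb w-(w\cdot\nb W)\cdot w\big).
\]
The integral $\int(w\cdot\nb W)\cdot w\,dx$ is bounded by $\|\nb W\|_\I\|w\|_2^2$ and, after integrating by parts, also by $\|W\|_\I\|w\|_2\|\nb w\|_2$. Apply Young's and Gr\"onwall's inequalities, and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix $t$ and let $g=u_0\one_{\{|u_0|\le t^{-1/2}\}}$, $a=\PP(u_0-g)$ and $b=\PP g$. Then $u_0=a+b$. The heat flow $W(s)=e^{s\Delta}b$ satisfies the equation in Lemma \ref{lem.energy} with $F=W\otimes W$. By \eqref{oseen},
\[
\|\nb W(s)\|_\I\le Cs^{-1/2}\|g\|_\I\le C(st)^{-1/2},
\]
so on $(0,t)$ the quantity $\Lambda$ is bounded by an absolute constant. Since $\PP$ is bounded on $L^2$ and $L^4$,
\[
\|a\|_2^2+\int_0^t\|W\|_4^4\,ds\le C\big(\|u_0-g\|_2^2+t\|g\|_4^4\big)=C\int\min\{|u_0|^2,t|u_0|^4\}\,dx .
\]
The lemma applies to $w=u-W=\td u+e^{s\Delta}a$. As $\|e^{s\Delta}a\|_{E_t}\le C\|a\|_2$, this gives \eqref{orlicz}. By the layer cake formula, the integral in \eqref{orlicz} is at most
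\[
\|u_0\|_{p,\I}^p\bigg(\int_0^{t^{-1/2}}4t\lambda^{3-p}\,d\lambda+\int_{t^{-1/2}}^\I2\lambda^{1-p}\,d\lambda\bigg)=\Big(\frac4{4-p}+\frac2{p-2}\Big)\|u_0\|_{p,\I}^p\,t^{\frac{p-2}2}.\qedhere
\]
\end{proof}

For Besov data we must first compare two reference flows.

\begin{lemma}\label{lem.change}
For $i=1,2$, suppose that $W_i=e^{t\Delta}b_i+\T(W_i\otimes W_i-F_i)$ on $(0,1]$, with $F_i\in L^2_{t,x}$ and $\|W_i(t)\|_\I\le Ct^{\e-1/2}$ for some $\e>0$. If $b_1-b_2\in L^2$, then $W_1-W_2-e^{t\Delta}(b_1-b_2)=\T F$ for some $F\in L^2_{t,x}$.
\end{lemma}

\begin{proof}
The difference $z=W_1-W_2$ satisfies
\[
z=e^{t\Delta}(b_1-b_2)+\T(F_2-F_1)+\T(W_1\otimes z+z\otimes W_2).
\]
By (F1) and Lemma \ref{lem.volterra} with $\rho=\I$ and $r=2$, we have $z\in L^\I_tL^2_x$. Since $W_i\in L^2_tL^\I_x$, it follows that $W_1\otimes z+z\otimes W_2\in L^2_{t,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.besov}]
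By scaling we may take $t=T=1$. Let $M=\|u_0\|_{\cB_{p,q}}$. The Littlewood-Paley blocks $f_j$ of $u_0$ satisfy $\|f_j\|_q^q\le C2^{j(q-p)}M^q$. Choose $\kappa\in(0,1)$ with $\kappa(q-2)<\min\{p-2,q-p\}$, and let $\delta>0$ be small. Put
\[
\lambda_j=\delta2^{j(1-\kappa)}\quad(j\ge0),\qquad \lambda_j=\delta2^{j\kappa}\quad(j<0).
\]
Let $\td\Delta_j$ be a smooth dyadic projection with $\td\Delta_jf_j=f_j$. The operators $\td\Delta_j\PP$ are uniformly bounded on every $L^r$. Define
\[
b_j=\td\Delta_j\PP\big(f_j\one_{\{|f_j|\le\lambda_j\}}\big),\qquad a_j=f_j-b_j=\td\Delta_j\PP\big(f_j\one_{\{|f_j|>\lambda_j\}}\big),
\]
and $a=\sum a_j$, $b=\sum b_j$. Then $\|b_j\|_\I\le C\lambda_j$ and $\|a_j\|_2^2\le C\lambda_j^{2-q}2^{j(q-p)}M^q$. In the last bound, the exponent of $2^j$ is $2-p+\kappa(q-2)<0$ for $j\ge0$ and $q-p-\kappa(q-2)>0$ for $j<0$. Therefore, for $s\le1$,
\begin{equation}\label{split}
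\|a\|_2^2\le C_\delta M^q,\qquad \|e^{s\Delta}b\|_\I\le C\sum_je^{-cs4^j}\lambda_j\le C\delta s^{\frac{\kappa-1}2}.
\end{equation}

(i) If $q\le4$, then
\[
\int_0^1\|e^{s\Delta}b_j\|_4^4\,ds\le C\min\{1,4^{-j}\}\lambda_j^{4-q}2^{j(q-p)}M^q .
\]
Here the exponent of $2^j$ is $2-p-\kappa(4-q)<0$ for $j\ge0$ and $q-p+\kappa(4-q)>0$ for $j<0$. Hence $W=e^{s\Delta}b$ satisfies $\|W\|_{L^4_{t,x}}^4\le CM^q$, and $\Lambda\le C$ by \eqref{split}. The estimate follows from Lemma \ref{lem.energy} as in the preceding proof. If $u$ is a Calder\'on solution, apply Lemma \ref{lem.change} to $(W_1,F_1)=(m,0)$ and $(W_2,F_2)=(W,W\otimes W)$. It shows that $m+e^{s\Delta}(u_0-m_0)-V=\T F$ with $F\in L^2_{t,x}$, so $u$ is a weak solution by (F1).

(ii) If $\delta=\delta(p,q)$ is small, the contraction principle and \eqref{split} give a mild solution $W$ with data $b$ and $\|W(s)\|_\I\le s^{(\kappa-1)/2}$ on $(0,1]$. By Lemma \ref{lem.change}, (F1) and (F2), each $u_i-W$ satisfies the hypotheses of Lemma \ref{lem.energy} with $F=0$ and $w_0=a$. Thus $\|u_i-W\|_{E_1}^2\le CM^q$ for $i=1,2$.
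\end{proof}

\subsection{Lower bounds}

Let $B_\rho$ be the ball of radius $\rho$ about the origin. Fix $0\ne\theta\in C_c^\I(B_1)$ and put
\[
\phi=\curl(\theta e_3)=(\partial_2\theta,-\partial_1\theta,0),\qquad Y_f=\T(e^{t\Delta}f\otimes e^{t\Delta}f).
\]
The field $\phi\cdot\nb\phi$ is not a gradient. Otherwise, since its third component is zero, it would be independent of $x_3$ and hence zero, whereas $\int x\cdot(\phi\cdot\nb\phi)=-\|\phi\|_2^2$. So $\PP(\phi\cdot\nb\phi)$ has non-zero curl in $B_1$. Since $Y_\phi(\tau)/\tau\to-\PP(\phi\cdot\nb\phi)$ uniformly,
\begin{equation}\label{nonzero}
\int_{B_1}|Y_\phi(\tau)|\,dx>0\quad\text{for all small }\tau>0.
\end{equation}

\begin{lemma}\label{lem.bump}
Let $f=\curl\omega$, where $\|\omega\|_\I\le\|\theta\|_\I$ and $\omega=\alpha\theta e_3$ on $B_\rho$, with $|\alpha|\le1$ and $\rho\ge4$. Then $|Y_f-\alpha^2Y_\phi|\le C/\rho$ on $B_1\times(0,1]$.
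\end{lemma}

\begin{proof}
On $B_{\rho/2}\times(0,1]$ the heat flow of $\phi$ is bounded and $|e^{t\Delta}(f-\alpha\phi)|\le Ce^{-c\rho^2}$. By \eqref{oseen}, this region contributes at most $C/\rho$. Caccioppoli's inequality for the bounded caloric function $e^{t\Delta}\omega$ gives $\int_0^1\int_{B(y,1)}|e^{t\Delta}f|^2\le C$ for every $y$, and the same holds for $\phi$. The remaining region therefore contributes at most $C\int_{|y|>\rho/2}|y|^{-4}dy\le C/\rho$.
\end{proof}

We also record a criterion for membership in $\cB_{p,q}$. If $(r_j)$ is a geometric sequence, then
\begin{equation}\label{besovcrit}
\|\omega_j\|_q+r_j\|\nb\omega_j\|_q\le Ar_j^{p/q}\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\curl\sum_j\omega_j\Big\|_{\cB_{p,q}}\le CA .
\end{equation}
This follows by summing $\|e^{t\Delta}\curl\omega_j\|_q\le CAr_j^{p/q}\min\{r_j^{-1},t^{-1/2}\}$.

\begin{proof}[Proof of Theorem \ref{thm.lower}]
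In both parts we use the identity
\begin{equation}\label{Yid}
Y_{u_0}=\td u-\T(V\otimes\td u+\td u\otimes V)-\T(\td u\otimes\td u).
\end{equation}

(i) For $j\ge1$ let $r_j=64^{-j}$ and $n_j=\lfloor r_j^{p-3}\rfloor\in[1,64^j]$. The cube $[4^{-j},2\cdot4^{-j})^3$ contains $64^j$ points of $16^{-j}\mathbb Z^3$. Choose $n_j$ of them, call them $x_{jk}$, and set
\[
\omega=e_3\sum_{j,k}\theta\Big(\frac{x-x_{jk}}{r_j}\Big),\qquad u_0=\curl\omega=\sum_{j,k}\frac1{r_j}\phi\Big(\frac{x-x_{jk}}{r_j}\Big).
\]
The ball $B(x_{jk},16^{-j}/2)$ meets the support of no other summand. The $j$th level of $u_0$ is bounded by $C/r_j$ and is supported in $S_j=\bigcup_kB(x_{jk},r_j)$, where $|S_j|\le Cr_j^p$. Hence $u_0\in L^{p,\I}$, and \eqref{besovcrit} gives the Besov bounds. Since $\omega\in L^2\cap L^\I$, we have $\|V(s)\|_\I\le Cs^{-1/2}$ and $V\in L^2_{t,x}$. In particular, weak solutions are mild by (F3).

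Fix $\tau\le1$ as in \eqref{nonzero} and let $t_j=\tau r_j^2$. Apply Lemma \ref{lem.bump} to $f(x)=r_ju_0(x_{jk}+r_jx)$ with $\rho=4^j/2$, and sum over $k$. For large $j$ this gives
\[
\int_{S_j}|Y_{u_0}(t_j)|\,dx\ge c\,n_jr_j^2 .
\]
Let $\Theta=\sup_{s\le t_j}\|\td u(s)\|_2^2$. By \eqref{oseen},
\[
\|\T(V\otimes\td u+\td u\otimes V)(t_j)\|_2\le C\Theta^{1/2},\qquad \|\T(\td u\otimes\td u)(t_j)\|_1\le Cr_j\Theta .
\]
Integrating \eqref{Yid} over $S_j$ and dividing by $r_j$, we find
\[
c\,n_jr_j\le C(n_jr_j)^{1/2}\Theta^{1/2}+C\Theta .
\]
Therefore $\Theta\ge c'n_jr_j\ge c''t_j^{(p-2)/2}$. The sequence $t_j$ is geometric, so the bound extends to all small $t$.

(ii) Let $x_k=4^ke_1$, $\omega=e_3\sum_{k\ge1}k^{-1/4}\theta(\cdot-x_k)$ and $u_0=\curl\omega$. Then $u_0\in L^{4,\I}\cap L^\I$. For $q>4$ both $u_0$ and $\omega$ lie in $L^q$, so $\|V(t)\|_q\le C\min\{1,t^{-1/2}\}$ and $u_0\in\cB_{p,q}$. Take $\tau<\min\{1,T\}$ as in \eqref{nonzero}. For large $k$, Lemma \ref{lem.bump} gives
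\[
\int_{B(x_k,1)}|Y_{u_0}(\tau)|\,dx\ge ck^{-1/2}-C4^{-k},
\]
so $Y_{u_0}(\tau)\notin L^2$. If $\td u\in L^\I(0,T;L^2)$, however, then \eqref{Yid} shows that $Y_{u_0}(\tau)\in L^1+L^2$. Since $Y_{u_0}(\tau)$ is bounded, it would belong to $L^2$, a contradiction.
\end{proof}

\section{Separation of non-unique solutions}\label{sec.sep}

We use the following result, which is Theorem 2 together with Propositions 1 and 2 of \cite{HWY}.

\begin{theorem}[Hou, Wang and Yang]\label{thm.HWY}
There exist $\lambda>0$ and divergence free fields $u_*$, $U$ and $v$ with the following properties. The field $u_*$ is $(-1)$-homogeneous and smooth away from the origin, $U$ is smooth with $U-u_*=O(|x|^{-2})$ at infinity, $0\ne v\in H^1$, and
\begin{align*}
-\tfrac12U-\tfrac12x\cdot\nb U-\Delta U+\PP(U\cdot\nb U)&=0,\\
(\lambda-\tfrac12)v-\tfrac12x\cdot\nb v-\Delta v+\PP(U\cdot\nb v+v\cdot\nb U)&=0 .
\end{align*}
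\end{theorem}

Define
\[
\bar u=t^{-1/2}U(x/\sqrt t),\qquad \psi=t^{\lambda-1/2}v(x/\sqrt t),\qquad Aw=\T(\bar u\otimes w+w\otimes\bar u).
\]
Then $|\bar u|\le C(|x|+\sqrt t)^{-1}$, so $\bar u\otimes\bar u\in L^2(\R^3\times(0,1))$. Also $\|\bar u-e^{t\Delta}u_*\|_2\le Ct^{1/4}$ and $\|\psi\|_2\le Ct^{\lambda+1/4}$. By (F3), $\bar u$ is a mild solution with data $u_*$, and $\psi=A\psi$. Since $\|K(t)\|_{6/5}\le Ct^{-3/4}$ and $\|\,|\bar u||\psi|\,\|_6\le Ct^{\lambda-3/4}$, the last identity shows that $v$ belongs to $C_0$, the space of continuous fields vanishing at infinity.

For $0<\beta<\min\{\lambda,1/2\}$, let $X$ be the space of $w\in C((0,1];C_0)$ with
\[
\|w\|_X=\sup_{0<t\le1}t^{1/2-\beta}\|w(t)\|_\I<\I .
\]
Then $\psi\in X$, and \eqref{oseen} gives
\begin{equation}\label{TX}
\|\T F\|_X\le C\sup_{0<t\le1}t^{1-\beta}\|F(t)\|_\I .
\end{equation}
We work in a supremum norm because it does not grow with the number of copies of $\bar u$.

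\begin{lemma}\label{lem.inverse}
For a suitable $\beta$, the operator $I-A$ has a bounded right inverse $R$ on $X$.
\end{lemma}

\begin{proof}
Write $w=t^{\beta-1/2}\Phi(x/\sqrt t,\log t)$. This identifies $X$ with the bounded continuous maps $\Phi:(-\I,0]\to C_0$. In these variables $A$ is convolution in $\log t$ with $k_\beta(\sigma)=e^{-\beta\sigma}k(\sigma)\one_{\{\sigma>0\}}$, where
\[
k(\sigma)f=K(1-s)*\big[(U\otimes f+f\otimes U)(\cdot/\sqrt s)\big],\qquad s=e^{-\sigma}.
\]
As operators on $C_0$, the $k(\sigma)$ have norm at most $C(1-e^{-\sigma})^{-1/2}$. Because $U$ vanishes at infinity, they are compact by the Arzel\`a-Ascoli theorem, and they depend continuously on $\sigma>0$ in norm. Thus, after complexifying, $\int_0^\I e^{-\mu\sigma}k(\sigma)\,d\sigma$ is an analytic family of compact operators on $\{\operatorname{Re}\mu>0\}$ which tends to zero as $\mu\to+\I$. By the analytic Fredholm theorem, $1$ is in its spectrum for only countably many $\mu$. Choose $\beta$ so that none of these lies on the line $\operatorname{Re}\mu=\beta$. Then $I-\hat k_\beta(\xi)$ is invertible for every $\xi\in\R$.

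We now use Wiener's lemma in its operator-valued form \cite{BoPh}, whose proof is short here. Choose a scalar approximate identity $\rho$ with $\hat\rho\in C_c^\I$ and $\|k_\beta-\rho*k_\beta\|_{L^1}<1$. Let $\chi\in C_c^\I(\R)$ equal $1$ on the support of $\hat\rho$. Then
\[
(I-\hat k_\beta)^{-1}=\chi\,(I-\hat k_\beta)^{-1}+(1-\chi)\sum_{j\ge0}\big((1-\hat\rho)\hat k_\beta\big)^j .
\]
The first term is smooth with compact support, and the series converges in the convolution algebra. Hence $(I-\hat k_\beta)^{-1}=I+\hat r$ for some $r\in L^1(\R;\mathcal L(C_0))$.

Given $\Phi$, extend it by the constant $\Phi(0)$ to $\R$, and let $R\Phi$ be the real part of $\Phi+r*\Phi$, restricted to $(-\I,0]$. Since $k_\beta$ is supported in $[0,\I)$, this is a right inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sep}]
Let $n\ge1$, let $\e>0$ be small, and put $L=\e^{-2}$, $D=10n^2\e^{-2}$ and $x_k=kDe_1$ for $1\le k\le n$. A subscript $k$ denotes translation by $x_k$. In the first two steps all constants are independent of $n$ and $\e$, and $\e$ is then fixed independently of $n$.

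\step{First step} We invert the linearization about $\bar U=\sum_k\bar u_k$. Let $\cA=\sum_kA_k$. Since $\sum_k|\bar u_k|\le Ct^{-1/2}+Cn/D\le Ct^{-1/2}$, estimate \eqref{TX} gives, for any $w^1,\dots,w^n\in X$,
\begin{equation}\label{sumA}
\Big\|\sum_kA_kw^k\Big\|_X\le C\max_k\|w^k\|_X .
\end{equation}
Next, split the integral defining $A_kw$ at $|y-x_k|=D/4$. Outside this ball $|\bar u_k|\le C/D$. Inside it the integral of $|\bar u_k|$ is at most $CD^2$, and $|K|\le CD^{-4}$ if $|x-x_k|\ge D/2$. Thus
\begin{equation}\label{farA}
|A_kw(x,t)|\le CD^{-1}t^\beta\|w\|_X\qquad\text{for }|x-x_k|\ge D/2 .
\end{equation}
For $l\ne k$ we have $|\bar u_l|\le C/D$ on $B(x_k,D/2)$. Together with \eqref{farA}, this gives $|\bar u_l||A_kw|\le CD^{-1}t^{\beta-1/2}\|w\|_X$ everywhere. By \eqref{TX}, $\|A_lA_k\|\le C/D$.

The operator $\mathcal R_0=I+\sum_kA_kR_k$ has norm at most $C$ by \eqref{sumA}. Since $(I-A_k)A_kR_k=A_k$,
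\[
(I-\cA)\mathcal R_0=I-\sum_{l\ne k}A_lA_kR_k ,
\]
and the sum has norm at most $Cn^2/D\le C\e^2$. Hence $I-\cA$ has a right inverse $\mathcal R$ with $\|\mathcal R\|\le C$. In the same way, $\Psi=\sum_k\psi_k=\sum_kA_k\psi_k$ satisfies
\[
\|\Psi\|_X\le C,\qquad \|(I-\cA)\Psi\|_X=\Big\|\sum_{l\ne k}A_lA_k\psi_k\Big\|_X\le C\e^2 .
\]

\step{Second step} We solve the nonlinear problem. As in \cite{HWY}, the tail of the data is removed by subtracting its heat flow. By homogeneity, $u_*=\curl(u_*\times x)$. Take $\zeta\in C_c^\I(B_2)$ equal to $1$ on $B_1$, and set
\[
\omega=\zeta(x/L)\,u_*\times x,\qquad u_0=\sum_k\curl\omega_k,\qquad h=e^{t\Delta}(u_*-\curl\omega),\qquad H=\sum_kh_k .
\]
Then $|h|\le C(L+|x|)^{-1}$ for $t\le1$, so $\|H\|_X\le C(L^{-1}+n/D)\le C\e^2$. The field $u=\bar U+y$ is a mild solution with data $u_0$ exactly when
\begin{equation}\label{yeq}
(I-\cA)y=f+\T(y\otimes y),\qquad f=-H+\sum_{k\ne l}\T(\bar u_k\otimes\bar u_l).
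\end{equation}
For $k\neq l$ we have $|\bar u_k||\bar u_l|\le CD^{-1}t^{-1/2}$, so $\|f\|_X\le C\e^2$. Moreover $\|\T(y\otimes y')\|_X\le C\|y\|_X\|y'\|_X$. For $\eta\in\{0,\e\}$, the map
\[
y\mapsto\eta\Psi+\mathcal R\big(f-\eta(I-\cA)\Psi+\T(y\otimes y)\big)
\]
is therefore a contraction of the ball $\{\|y-\eta\Psi\|_X\le C_1\e^2\}$, provided $C_1$ is large and then $\e$ is small. Its fixed point solves \eqref{yeq}. We obtain two mild solutions with data $u_0$ such that
\[
\|u_1-u_2-\e\Psi\|_X\le2C_1\e^2 .
\]
Let $B_*$ be a ball on which $|v|\ge c_*>0$. By \eqref{farA} applied to $\psi_l=A_l\psi_l$, we have $|\Psi(\cdot,1)|\ge c_*-Cn/D$ on each $x_k+B_*$. For small $\e$ these $n$ balls are disjoint, and $|u_1-u_2|(\cdot,1)\ge c_*\e/2$ on them. Fixing such an $\e$, we conclude that
\begin{equation}\label{nsep}
\|u_1(1)-u_2(1)\|_2^2\ge cn .
\end{equation}

\step{Third step} We check that $u=u_i$ is a weak solution. Here constants may depend on $n$. Write $u=g+w$, where $w=y+H\in X$ and
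\[
g=\bar U-H=e^{t\Delta}u_0+\sum_k\T(\bar u_k\otimes\bar u_k).
\]
The first formula for $g$ gives $g\in L^4_{t,x}$, and the second gives $g\in L^\I_tL^2_x$ by (F1). Since $w\in L^2_tL^\I_x$, we have
\[
w=\T F+\T(w\otimes w),\qquad F=g\otimes g+g\otimes w+w\otimes g-\sum_k\bar u_k\otimes\bar u_k\in L^2_{t,x}.
\]
Lemma \ref{lem.volterra} yields $w\in L^\I_tL^2_x$, and so $u\otimes u\in L^2_{t,x}$. By (F1) and (F2), $u$ is a weak solution on $[0,1]$ which is smooth at positive times.

\step{Final step} The $\omega_k$ have disjoint supports, and $|\omega|+|x||\nb\omega|\le C\one_{B_{2L}}$. Since $p\le3$, it follows that $\|u_0\|_{p,\I}^p\le Cn$. Decomposing $\omega$ into dyadic annuli and using \eqref{besovcrit}, we also get $\|u_0\|_{\cB_{p,q}}^q\le Cn$.

Given $t\in(0,1]$, take $n=\lceil t^{(p-3)/2}\rceil$ and rescale with $\ell=t^{-1/2}$. The two quantities just estimated are multiplied by $t^{(3-p)/2}$, so they become bounded. By \eqref{nsep}, the squared distance between the rescaled solutions at time $t$ is at least $cnt^{1/2}\ge ct^{(p-2)/2}$.
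\end{proof}

\section{Asymptotic expansion in the time variable}\label{sec.asy}

The nested ball iteration below comes from \cite{BP,BH}. The gain over those papers comes from the following $L^1$ estimate for the stress.

\begin{lemma}\label{lem.L1}
Let $2<p\le3$ and $M=\|u_0\|_{p,\I}$. Any two weak solutions with data $u_0$ satisfy
\[
\|(u_1\otimes u_1-u_2\otimes u_2)(t)\|_1\le C_pM^pt^{\frac{p-2}2}.
\]
If $p<3$, the same bound holds for $u\otimes u-V\otimes V$, for every weak solution $u$.
\end{lemma}

\begin{proof}
By scaling, take $t=1$. Let $V_\flat=e^{s\Delta}(u_0\one_{\{|u_0|\le1\}})$ and $V_\sharp=V-V_\flat$. Then $|V_\flat|\le1$ and $\|V_\sharp\|_2^2\le CM^p$. By Theorem \ref{thm.main}, each solution has the form $u=V_\flat+w$ with $\|w(s)\|_2^2\le CM^p$ for $s\le1$.

For $z=|u_1-u_2|$ we have
\[
|u_1\otimes u_1-u_2\otimes u_2|\le g+2z,\qquad g=(|w_1|+|w_2|)z,\qquad \|g(s)\|_1\le CM^p .
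\]
The solutions are mild, so $z(t)\le\int_0^t|K(t-s)|*(g+2z)\,ds$. Lemma \ref{lem.volterra} with $\rho=2$, $r=1$ and $\e=1/2$ gives $\|z\|_1\le CM^p$. This proves the first claim.

For the second, $|u\otimes u-V\otimes V|\le|\td u|^2+2|V_\sharp||\td u|+2|V_\flat||\td u|$, and the first two terms are bounded by the Cauchy-Schwarz inequality. If $p<3$, then $\|V_\flat(s)\|_3^3\le CM^p$. Using $|\td u(1)|\le2\int_0^1|K(1-s)|*(|w|^2+|V_\flat|^2)\,ds$, we obtain
\[
\int|V_\flat(1)||\td u(1)|\,dx\le C\sup_{s\le1}\Big(\|w(s)\|_2^2+\|V_\flat(1)\|_3\|V_\flat(s)\|_3^2\Big)\le CM^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
We use two tools. First, weak solutions with data in $L^{p,\I}$ are local energy solutions \cite[Section 3]{BH}. The local smoothing theorem of Jia and \SVERAK~\cite[Theorem 3.1]{JS1} says that, locally in $B$ and for a short time, such a solution differs by a bounded function from a mild solution with data in $L^q$. Consequently, if $3<q<\I$ and $D_0\Subset B$ is a ball, there are $C$ and $T_*\le1$, with the stated dependence, such that
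\begin{equation}\label{JS}
|u|\le Ct^{-\frac3{2q}}\quad\text{on }D_0\times(0,\min\{T,T_*\}].
\end{equation}
Second, let $D'\Subset D$ be balls, $\alpha>-1$ and $\gamma\ge0$. Suppose that $|F(s)|\le s^\alpha$ on $D$ and $\sup_y\|F(s)\|_{L^1(B(y,1))}\le s^\gamma$. Splitting the integral into $D$ and its complement and using \eqref{oseen} gives
\begin{equation}\label{nearfar}
|\T F|\le C(t^{\alpha+1/2}+t^{\gamma+1})\quad\text{on }D'\times(0,1].
\end{equation}
Fix a sufficiently long finite chain of balls $B\Supset D_0\Supset D_1\Supset\dots\Supset B''$.

\step{Proof of (i)} We may assume $q<\I$. Put $\mu=\frac3{2q}<\frac12$. Suppose that $|u_1-u_2|\le Ct^\alpha$ on $D_k$ for some $\alpha\ge-\mu$. By \eqref{JS}, this holds for $k=0$ with $\alpha=-\mu$. Then $F=u_1\otimes u_1-u_2\otimes u_2$ is $O(t^{\alpha-\mu})$ on $D_k$. By \eqref{nearfar} and Lemma \ref{lem.L1},
\[
|u_1-u_2|=|\T F|\le Ct^{\min\{\alpha+\frac12-\mu,\ \frac p2\}}\quad\text{on }D_{k+1}.
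\]
Finitely many iterations reach the exponent $p/2$.

\step{Proof of (ii)} The heat flow $V$ is bounded on $D_0$, and $u\otimes u$ is uniformly locally integrable, uniformly in time. By \eqref{JS} with $q=6$ and \eqref{nearfar}, $\td u=\T(u\otimes u)$ is bounded on $D_1$. A second application gives $\td u=O(t^{1/2})$ on $D_2$. So $G=u\otimes u-V\otimes V$ is $O(t^{1/2})$ on $D_2$. By \eqref{nearfar} and Lemma \ref{lem.L1}, $\T G=\td u-Y$ is $O(t)$ on $D_3$. Therefore
\[
G-V\otimes Y-Y\otimes V=V\otimes\T G+\T G\otimes V+\td u\otimes\td u=O(t)\quad\text{on }B'' .
\]
Comparing with \eqref{POmega}, we find
\begin{equation}\label{remainder}
u-P_\Omega=\T\big((1-\one_{B''})G\big)+O(t^{3/2}).
\end{equation}
On $B'$ the first term is $O(t^{p/2})$ by Lemma \ref{lem.L1}.

\step{Optimality of (ii)} As in \cite{BV}, the far field is governed by the anisotropy of the stress. For a divergence free $\varphi\in C_c^\I$, let $Z_\varphi=\PP(\varphi\cdot\nb\varphi)=\varphi\cdot\nb\varphi+\nb\pi_\varphi$ and
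\[
N(\varphi)=\int(\varphi\otimes Z_\varphi+Z_\varphi\otimes\varphi)\,dx=\int(\varphi\otimes\nb\pi_\varphi+\nb\pi_\varphi\otimes\varphi)\,dx .
\]
This matrix is symmetric and trace free. We claim that it is non-zero for some $\varphi$.

Let $\phi$ be the field from Section \ref{sec.weak}, and let $\eta\in C_c^\I$ be divergence free and supported outside $\overline{B_1}$. Then $N_{13}(\phi+\e\eta)$ is a polynomial in $\e$ with linear coefficient $\int\eta\cdot(\partial_3\pi_\phi,0,\partial_1\pi_\phi)$. If this vanished for all $\eta$, the field $(\partial_3\pi_\phi,0,\partial_1\pi_\phi)$ would be curl free outside $\overline{B_1}$, and so $\partial_2\partial_3\pi_\phi=0$ there. In that region $\pi_\phi$ is analytic and decays together with its derivatives. Integrating along lines which miss the ball, we would get $\pi_\phi=0$ outside $\overline{B_1}$. Testing $-\Delta\pi_\phi=\partial_i\partial_j(\phi_i\phi_j)$ against $x_1^2-x_3^2$ would then give $\|\phi_1\|_2=\|\phi_3\|_2=0$, which is false. This proves the claim. Fix $\varphi$ with $N=N(\varphi)\ne0$.

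After a translation, $0\notin\overline B$. For small $r$, take $n=\lfloor r^{p-3}\rfloor\le r^{-1}$ points $x_k\in r^{2/3}\mathbb Z^3$ with $|x_k|\le Cr^{1/3}$, and let
\[
u_0=\sum_kr^{-1}\varphi\big((x-x_k)/r\big).
\]
Then $\|u_0\|_p\le C$ and $u_0=0$ on $B$. The rescaled data $u_0^r=\sum_k\varphi(\cdot-x_k/r)$ are bounded in $W^{1,\I}$, and $\|u_0^r\|_{H^4}^2\le Cn$. The local theory of mild solutions gives a smooth solution $u^r$ on an interval $[0,\tau_0]$, with $\tau_0$ and its $W^{1,\I}$ bound independent of $r$. The usual energy estimates give $\|u^r\|_{H^4}^2\le Cn$ there. By the equation, $\|\partial_t^ju^r\|_2^2\le Cn$ for $j\le2$, and the same holds for $V^r$. Taylor's formula now yields
\[
(u^r\otimes u^r-V^r\otimes V^r)(s)=-sG_1+O_{L^1}(ns^2),\qquad G_1=u_0^r\otimes Z_{u_0^r}+Z_{u_0^r}\otimes u_0^r .
\]
The bumps of $u_0^r$ lie on a lattice of spacing $r^{-1/3}$, and $Z_\varphi=O(|x|^{-4})$. Hence $\|G_1\|_1\le Cn$ and $\int G_1=n(N+o(1))$ as $r\to0$.

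In the original variables, the support of $G_1$ shrinks to the origin. For $x\in B'$ and $t=\tau r^2$ with $\tau\le\tau_0$, it follows that
\[
\T\big((1-\one_{B''})G\big)(x,t)=nr^3\Big(-\frac{\tau^2}2K(x,0):N+O(\tau^3)+o(1)\Big).
\]
The field $K(x,0):N$ is a non-zero multiple of $\nb(|x|^{-5}x\cdot Nx)$. It is analytic and not identically zero, so it is non-zero at some $x\in B'$. Fix this $x$ and a small $\tau$, and let $r\to0$. Since $nr^3\sim r^p$ and $t^{3/2}=o(r^p)$, \eqref{remainder} gives $|u-P_\Omega|(x,t)\ge ct^{p/2}$, while the norms of the data stay bounded.
\end{proof}

\section{Time regularity}\label{sec.reg}

As in \cite{BH}, the only term which limits the time regularity is the far-field part of the pressure. We estimate it by rearrangement.

\begin{proof}[Proof of Theorem \ref{thm.time}]
By Serrin's theorem \cite{Se}, all spatial derivatives of $u$ are bounded on compact subsets of $B$, uniformly for $|t|<\delta/2$. The local energy bound needed for this is supplied by Theorem \ref{thm.main}. If $\eta\in C_c^\I(B)$, then in the interior of $\{\eta=1\}$,
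\begin{equation}\label{ut}
\partial_tu=\Delta u-\PP\nb\cdot(\eta\,u\otimes u)+K(\cdot,0)*\big((1-\eta)u\otimes u\big).
\end{equation}
Since $u\otimes u$ is bounded in $L^{p/2,\I}$, all spatial derivatives of the right-hand side are locally bounded there, uniformly in $t$. As $\eta$ is arbitrary, each $\nb^ku$ is Lipschitz in time, locally uniformly in $B$.

Now fix $\eta$ equal to $1$ near $\overline{B'}$. The map $t\mapsto\eta\,u\otimes u$ is Lipschitz into $H^3$, so the first two terms in \eqref{ut} are Lipschitz in time. On $B'$, the increment of the third term is at most a constant times
\[
J=\int(1+|y|)^{-4}\big(|u(t)|+|u(t+h)|\big)\,|u(t+h)-u(t)|\,dy .
\]

Restart the solution at an admissible time in $(-\delta,-\delta/2)$, and write $u=V+\td u$ accordingly. The increment of $V$ is $O(h)$ in $L^\I$ and contributes $O(h)$ to $J$. For $d=\td u(t+h)-\td u(t)$, we use $\td u=\T(u\otimes u)$ and the bound $\|K(s+h)-K(s)\|_1\le C\min\{s^{-1/2},hs^{-3/2}\}$, which follows from \eqref{oseen}. Since $p/2>1$, we obtain
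\[
\|d\|_{p/2,\I}\le CM^2h^{1/2},\qquad \|d\|_{p,\I}\le CM .
\]
Thus the decreasing rearrangement of $d$ satisfies $d^*(\mu)\le C\min\{\mu^{-1/p},h^{1/2}\mu^{-2/p}\}$. By the Hardy-Littlewood inequality,
\[
J\le Ch+C\int_0^{h^{p/2}}\mu^{-2/p}\,d\mu+Ch^{1/2}\int_{h^{p/2}}^\I\mu^{-3/p}(1+\mu)^{-4/3}\,d\mu .
\]
The right-hand side is at most $Ch^{(p-2)/2}$ if $p<3$, and at most $Ch^{1/2}\log(2+1/h)$ if $p=3$.
\end{proof}

\end{document}
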